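\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ball}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[A short proof of the spectral CLT]{A short proof of the spectral central limit theorem for additive functionals of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a stationary and isotropic Gaussian field on $\R^d$, $d\ge2$, and let $Y_t=\int_{tD}\varphi(B_x)dx$. Maini and Nourdin proved that $Y_t$ has Gaussian fluctuations when the spectral measure of $B$ has a suitable negative moment, even if $B$ has long memory.

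We give a short proof of their theorem, variance estimates included. A single inequality bounds the contractions in every Wiener chaos by a product of two operator norms. In the delicate case of Hermite rank two, the required norm is controlled by the fact that a small ball contains a small fraction of a sphere. The argument also shows that the central limit theorem holds for every compact set $D$ of positive volume, without the Fourier decay assumptions of the original statement.

\medskip
\noindent{\it Keywords:} Spectral central limit theorem, isotropic Gaussian fields, long memory, Hermite rank, Wiener chaos, operator norm.
\end{abstract}

\section{Introduction}

Let $d\ge2$, and let $B=(B_x)_{x\in\R^d}$ be a centered real Gaussian field with continuous paths and unit variance. We take $B$ to be {\bf stationary} and {\bf isotropic}, so that $\E[B_xB_y]=C(x-y)$ for a continuous radial function $C$. By Bochner's theorem,
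\begin{equation}\label{bochner}
C(x)=\int_{\R^d}e^{i\langle\lambda,x\rangle}G(d\lambda)
\end{equation}
for a unique probability measure $G$, the {\bf spectral measure}. Its image $\mu$ under $\lambda\mapsto|\lambda|$ is the {\bf isotropic spectral measure}.

Next, take a measurable $\varphi:\R\to\R$ with $\E[\varphi(N)^2]<\infty$, where $N\sim N(0,1)$, and expand it in Hermite polynomials:
\[
\varphi=\sum_{q\ge0}a_qH_q,\qquad \sum_{q\ge0}q!\,a_q^2<\infty.
\]
The first two indices $q\ge1$ with $a_q\ne0$ are the {\bf Hermite rank} $R$ and the {\bf second Hermite rank} $R'$ (possibly infinite). Following \cite{MN}, we call $\varphi$ {\bf not odd} if $a_p\ne0$ for some even $p\ge2$.

For a compact set $D\subset\R^d$ with $\Vol(D)>0$, we study
\[
Y_t=\int_{tD}\varphi(B_x)dx,\qquad m_t=\E[Y_t],\qquad \sigma_t^2={\rm Var}(Y_t)
\]
as $t\to\infty$. The variance will be described in terms of
\[
w_{q,t}=\int_{\{|z|\le t\}}C(z)^qdz .
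\]

We write $\F[h](\lambda)=\int e^{i\langle\lambda,x\rangle}h(x)dx$, and $\Ball(\xi,\varepsilon)$ is the closed ball with center $\xi$ and radius $\varepsilon$. The letter $c$ denotes a positive constant that does not depend on $t$ and may change at each occurrence. The notation $f\asymp g$ means that $f=O(g)$ and $g=O(f)$.

\subsection{Previous results}

When $C\in L^R(\R^d)$, the fluctuations of $Y_t$ are Gaussian by the theorem of Breuer and Major \cite{BM}. When $R\ge2$ and $C$ is regularly varying of index $-\beta$ with $0<\beta<d/R$, they are not, by Dobrushin and Major \cite{DM} and Taqqu \cite{Taqqu}. Maini and Nourdin \cite{MN} discovered that a condition on $\mu$ near the origin gives a Gaussian limit for many fields with $C\notin L^R(\R^d)$, among them Berry's random wave model.

Their proof quotes the Breuer--Major theorem for short memory. For long memory it reduces the problem to one dominant chaos, and it treats even $R\ge4$, $R=2$ and $R=1$ in turn. The main work is at $R=2$. There a fourfold integral of covariances is rewritten in Fourier variables and split into two regions, one estimated with Bessel functions and the other with the decay of $\F[\mathbf 1_D]$.

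Multivariate versions were later obtained in \cite{Maini}, and quantitative and almost sure versions in \cite{MRZ}, under additional hypotheses. Gass \cite{Gass} gave spectral criteria for the variance and suggested studying the contractions through the spectral measure. For Berry's model, Grotto \cite{Grotto} settled the third chaos in dimensions two and three, and Gass, Peccati and Stecconi \cite{GPS} identified the scaling limit of observables dominated by their second chaos. We know of no proof of the full theorem other than the one in \cite{MN}.

\subsection{Main result}

We prove the following form of the theorem.

\begin{theorem}[Spectral CLT]\label{main}
Let $B$, $\varphi$ and $D$ be as above, with $\varphi$ not odd. Suppose that either $R$ is even, or $R=1$ and $R'\ne3$. Suppose also that
\begin{equation}\label{spec}
\int_{[0,\infty)}s^{-d/R}\mu(ds)<\infty .
\end{equation}
Then
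\begin{equation}\label{clt}
\frac{Y_t-m_t}{\sigma_t}\overset{\rm law}{\to}N(0,1)\quad\mbox{as $t\to\infty$}.
\end{equation}
If $R=1$, assume in addition that $|\F[\mathbf 1_D](x)|=O(|x|^{-d/2})$ as $|x|\to\infty$. Then
\begin{equation}\label{rates}
\sigma_t^2\asymp
\begin{cases}
t^dw_{R,t}&\mbox{if $R$ is even},\\
t^dw_{R',t}&\mbox{if $R=1$ and $R'\in\{2,4\}$},\\
t^d&\mbox{if $R=1$ and $R'\ge5$}.
\end{cases}
\end{equation}
\end{theorem}

This contains the main theorem of \cite{MN}, where $\F[\mathbf 1_D](x)$ is required to be $O(|x|^{-d/2})$ if $R=2$ and $o(|x|^{-d/2})$ if $R=1$. Here (\ref{clt}) needs no assumption of this kind. Only the variance estimate for $R=1$ needs one, and $O$ is enough.

\subsection{Idea of the proof}

Let $\kappa_r(t)$ be the norm of the operator on $L^2(tD)$ with kernel $C(x-y)^r$, and set
\[
Q=\min\{q\ge2:a_q\ne0\}.
\]
Thus $Q=R$ if $R\ge2$, and $Q=R'$ if $R=1$. We show that (\ref{clt}) holds as soon as
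\begin{equation}\label{crit}
\kappa_r(t)\,\kappa_{Q-r}(t)=o(\sigma_t^2)\quad\mbox{for $r=1,\dots,Q-1$}.
\end{equation}
The spectral condition makes these products $O(t^d)$. For $Q\ge4$ this comes from the decay of $C$. For $Q=2$ it comes from the area of a spherical cap. If $C\notin L^Q(\R^d)$, we are done because $\sigma_t^2/t^d\to\infty$. If $C\in L^Q(\R^d)$, H\"older's inequality makes the products $o(t^d)$.

No fourfold integral has to be estimated and no dominant chaos has to be isolated. Rank one needs no separate limit argument, and the Breuer--Major theorem is not used. Beyond textbook facts, the proof relies only on the chaotic central limit theorem (Theorem \ref{chaotic} below).

The individual tools are not new. For $\varphi=H_2$, condition (\ref{crit}) is the classical largest eigenvalue criterion for Gaussian quadratic forms; see de Courcy-Ireland and Lemm \cite{CL} for an eigenvalue analysis of this kind for random waves on balls. Lemma \ref{norms}(iii) is a dual form of estimates of Agmon and H\"ormander \cite{AH} and Strichartz \cite{Str}. Lemmas \ref{var} and \ref{sphere}(i) appear in \cite{MN}, the former as a consequence of the doubling inequality of Gorbachev and Tikhonov \cite{GT}. The use of H\"older's inequality is taken from the proof of the Breuer--Major theorem in \cite[Chapter 7]{NP}. We prove each of these statements below. Our contribution is to combine them through (\ref{crit}).

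\subsection{Plan of the paper}

Section \ref{prelim} collects the preliminaries. Section \ref{reduction} bounds the norms $\kappa_r(t)$ and establishes the criterion (\ref{crit}). Theorem \ref{main} is proved in Section \ref{proofmain}. Section \ref{example}, which is not needed for the proof, applies the method to Berry's model.

\section{Preliminaries for the proof of Theorem \ref{main}}\label{prelim}

\subsection{Wiener chaos and the chaotic central limit theorem}

We refer to \cite{NP} for the standard facts recalled here. We may assume that $B_x=W(e_x)$, where $W$ is an isonormal process over a real separable Hilbert space $\HH$ and $\langle e_x,e_y\rangle=C(x-y)$. If $I_q$ denotes the $q$th Wiener--It\^o integral, then $H_q(B_x)=I_q(e_x^{\otimes q})$. By Minkowski's inequality, $\varphi\mapsto Y_t$ is continuous from the Gaussian $L^2$ space to $L^2(\Omega)$. Hence
\[
Y_t-m_t=\sum_{q\ge1}a_qI_q(f_{q,t}),\qquad f_{q,t}=\int_{tD}e_x^{\otimes q}dx,
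\]
and
\begin{equation}\label{sigma}
\sigma_t^2=\sum_{q\ge1}q!\,a_q^2V_q(t),\qquad V_q(t)=\norm{f_{q,t}}^2=\int_{(tD)^2}C(x-y)^qdxdy.
\end{equation}
For $1\le r<q$, the $r$th {\bf contraction} of $f_{q,t}$ is
\begin{equation}\label{contr}
f_{q,t}\otimes_rf_{q,t}=\int_{(tD)^2}C(x-y)^r\,e_x^{\otimes(q-r)}\otimes e_y^{\otimes(q-r)}dxdy.
\end{equation}

We use the following consequence of the fourth moment theorems \cite{NuPe,PT}, due to Hu and Nualart \cite{HN}; see \cite[Theorem 6.3.1]{NP}.

\begin{theorem}[Chaotic CLT]\label{chaotic}
Let $F_n=\sum_{q\ge1}I_q(g_{q,n})$, with $g_{q,n}\in\HH^{\otimes q}$ symmetric and $\E[F_n^2]=1$. Assume that
\begin{enumerate}
\item[(a)] $\norm{g_{q,n}\otimes_rg_{q,n}}\to0$ as $n\to\infty$, whenever $1\le r<q$;
\item[(b)] $\sup_n\sum_{q>M}q!\norm{g_{q,n}}^2\to0$ as $M\to\infty$.
\end{enumerate}
Then $F_n\overset{\rm law}{\to}N(0,1)$.
\end{theorem}

The published statement also assumes that each $q!\norm{g_{q,n}}^2$ has a limit $s_q^2$, and gives convergence to $N(0,\sum_qs_q^2)$. The form above follows from it. Indeed, every subsequence has a further subsequence along which all these limits exist, and (b) then forces $\sum_qs_q^2=1$.

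\subsection{The variance of an even chaos}

\begin{lemma}\label{var}
If $q\ge2$ is even, then $c^{-1}t^dw_{q,t}\le V_q(t)\le c\,t^dw_{q,t}$ for all $t>0$.
\end{lemma}

\begin{proof}
For a bounded Borel function $k\ge0$ with compact support, put $S_t(k)=t^d\int C(z)^qk(z/t)dz$. Since $q$ is even, $S_t$ is monotone in $k$.

Let $A$ be compact with positive volume, and let $g_A(z)=\Vol(A\cap(A+z))$. For $b\in\R^d$, the number $q!\,S_t(g_A(\cdot-b))$ is the covariance of $\int_{tA}H_q(B_x)dx$ and $\int_{t(A+b)}H_q(B_x)dx$. These two variables have the same variance, so Cauchy--Schwarz gives $S_t(g_A(\cdot-b))\le S_t(g_A)$.

Now $g_A=\mathbf 1_A*\mathbf 1_{-A}$ is continuous and $g_A(0)>0$. By compactness, any $k$ as above is bounded by a constant times a finite sum of translates of $g_A$. Therefore $S_t(k)\le c\,S_t(g_A)$, with $c$ depending only on $k$ and $A$. We apply this twice, and then use $g_{\Ball(0,1/2)}\le c\,\mathbf 1_{\Ball(0,1)}$:
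\[
S_t(\mathbf 1_{\Ball(0,1)})\le c\,S_t(g_D)\le c\,S_t(g_{\Ball(0,1/2)})\le c\,S_t(\mathbf 1_{\Ball(0,1)}).
\]
Since $S_t(g_D)=V_q(t)$ and $S_t(\mathbf 1_{\Ball(0,1)})=t^dw_{q,t}$, the lemma follows.
\end{proof}

In particular, if $p\ge2$ is even and $a_p\ne0$, then (\ref{sigma}) gives
\begin{equation}\label{lower}
\sigma_t^2\ge p!\,a_p^2V_p(t)\ge c\,t^dw_{p,t}\ge c\,t^d,\qquad t\ge1 .
\end{equation}

\subsection{Two consequences of isotropy}

\begin{lemma}\label{sphere}
Let $\beta>0$ satisfy $\int s^{-\beta}\mu(ds)<\infty$.
\begin{enumerate}
\item[(i)] If $\beta\le\frac{d-1}2$, then $|C(x)|\le c|x|^{-\beta}$ for all $x\neq0$.
\item[(ii)] If $\beta\le d-1$, then $G(\Ball(\xi,\varepsilon))\le c\,\varepsilon^\beta$ for all $\xi\in\R^d$ and $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C$ is radial, $G$ is rotation invariant. Thus $G=\int\nu_s\,\mu(ds)$, where $\nu_s$ is the uniform probability on the sphere $\{|\lambda|=s\}$. We have
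\begin{align*}
\Big|\int e^{i\langle\lambda,x\rangle}\nu_s(d\lambda)\Big|&\le c\min\{1,(s|x|)^{-\frac{d-1}2}\},\\
\nu_s(\Ball(\xi,\varepsilon))&\le c\min\{1,(\varepsilon/s)^{d-1}\}.
\end{align*}
The first bound is the classical decay of the Fourier transform of the sphere \cite[Chapter VIII]{Stein}. The second holds because the part of the sphere lying in $\Ball(\xi,\varepsilon)$ is empty or is a cap of diameter at most $2\varepsilon$. Now use $\min\{1,u^\alpha\}\le u^\beta$ for $0<\beta\le\alpha$, and integrate against $\mu$.
\end{proof}

\section{Reduction to operator norms}\label{reduction}

Isotropy plays no role in this section. Fix $L>0$ with $D\subset\Ball(0,L)$. For $r\ge1$, define
\[
\kappa_r(t)=\sup_{\norm h_2=1}\int_{(tD)^2}h(x)\overline{h(y)}\,C(x-y)^rdxdy,
\]
where $h$ ranges over complex functions in $L^2(tD)$, extended by zero to $\R^d$.

\begin{lemma}\label{norms}
For all $r\ge1$ and $t>0$:
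\begin{enumerate}
\item[(i)] $\kappa_{r+1}(t)\le\kappa_r(t)$;
\item[(ii)] $\kappa_r(t)\le\int_{\{|z|\le2Lt\}}|C(z)|^rdz$;
\item[(iii)] $\kappa_1(t)\le c\,t^d\sup_{\xi\in\R^d}G\big(\Ball(\xi,\frac1{Lt})\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expand one factor of $C^{r+1}$ by (\ref{bochner}). The form with kernel $C^{r+1}$ at $h$ becomes the $G$-average of the form with kernel $C^r$ at the functions $e^{i\langle\lambda,\cdot\rangle}h$. All of these have the same norm as $h$.

(ii) Use $2|h(x)h(y)|\le|h(x)|^2+|h(y)|^2$.

(iii) Let $U=\Ball(0,\frac1{Lt})$. For $x\in tD$,
\[
\chi(x):=\frac1{\Vol(U)}\int_Ue^{i\langle\eta,x\rangle}d\eta=\frac1{\Vol(U)}\int_U\cos\langle\eta,x\rangle\,d\eta\ge\cos1>\frac12 .
\]
So any $h\in L^2(tD)$ of norm one can be written $h=\chi g$, with $g\in L^2(tD)$ and $\norm g_2\le2$. By Fubini's theorem, $\F[h](\lambda)$ is the mean of $\F[g]$ over $\lambda+U$. The form with kernel $C$ at $h$ equals $\int|\F[h]|^2dG$, and Jensen's inequality gives
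\begin{align*}
\int|\F[h]|^2dG&\le\frac1{\Vol(U)}\int_{\R^d} G(d\lambda)\int_{\lambda+U}|\F[g](\xi)|^2d\xi\\
&=\frac1{\Vol(U)}\int_{\R^d}|\F[g](\xi)|^2\,G(\xi+U)\,d\xi .
\end{align*}
Plancherel's theorem gives $\int|\F[g]|^2\le4(2\pi)^d$, which proves (iii).
\end{proof}

\begin{proposition}\label{criterion}
If $\varphi$ is not odd and (\ref{crit}) holds, then (\ref{clt}) holds.
\end{proposition}

\begin{proof}
{\it Step 1: The contraction inequality}. We claim that, for $1\le r<q$,
\begin{equation}\label{key}
\norm{f_{q,t}\otimes_rf_{q,t}}^2\le\kappa_r(t)\,\kappa_{q-r}(t)\,V_q(t).
\end{equation}
Define $A_r:L^2(tD;\R)\to\HH^{\otimes r}$ by $A_rh=\int_{tD}h(x)e_x^{\otimes r}dx$. Expanding $\norm{A_rh}^2$ shows that $\norm{A_r}_{\rm op}^2\le\kappa_r(t)$. The operator $T=A_{q-r}A_r^*$ is given by
\[
Tu=\int_{tD}\langle u,e_x^{\otimes r}\rangle\,e_x^{\otimes(q-r)}dx,\qquad u\in\HH^{\otimes r}.
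\]
Thus $T$ is the Hilbert--Schmidt operator with kernel $f_{q,t}$, and $TT^*$ is the one with kernel (\ref{contr}). The claim follows from
\[
\norm{TT^*}_{\rm HS}\le\norm T_{\rm op}\norm T_{\rm HS}\le\norm{A_{q-r}}_{\rm op}\norm{A_r}_{\rm op}\norm{f_{q,t}} .
\]

\medskip

{\it Step 2: Application of Theorem \ref{chaotic}}. The normalized variable $(Y_t-m_t)/\sigma_t$ has kernels $g_{q,t}=a_qf_{q,t}/\sigma_t$. We check (a) and (b) along any sequence of times $t\ge1$ tending to infinity.

For (a), only $q\ge Q$ matters, since $g_{q,t}=0$ for $2\le q<Q$. Given $1\le r<q$, let $j=\min\{r,Q-1\}$, so that $j\le r$ and $Q-j\le q-r$. By (\ref{key}), the bound $a_q^2V_q(t)\le\sigma_t^2$ and Lemma \ref{norms}(i),
\[
\norm{g_{q,t}\otimes_rg_{q,t}}^2\le a_q^2\,\frac{\kappa_r(t)\kappa_{q-r}(t)}{\sigma_t^2}\le a_q^2\,\frac{\kappa_j(t)\kappa_{Q-j}(t)}{\sigma_t^2}\to0 .
\]

For (b), fix an even $p\ge2$ with $a_p\ne0$. Since $|C|\le1$, we have $V_q(t)\le V_p(t)\le\sigma_t^2/(p!\,a_p^2)$ for $q\ge p$. So, for $M\ge p$,
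\[
\sum_{q>M}q!\norm{g_{q,t}}^2\le\frac1{p!\,a_p^2}\sum_{q>M}q!\,a_q^2 .
\]
The right-hand side does not depend on $t$ and tends to $0$ as $M\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Since $\mu$ is finite, (\ref{spec}) allows us to use Lemma \ref{sphere} with any $0<\beta\le d/R$. Recall that $Q\ge R$, and note that $d\ge2$ gives $\frac d4\le\frac{d-1}2$ and $\frac d2\le d-1$. If $R=1$, Lemma \ref{sphere}(i) yields $|C(x)|\le c|x|^{-d/4}$. Hence
\begin{equation}\label{five}
C\in L^Q(\R^d)\quad\mbox{if $R=1$ and $Q\ge5$}.
\end{equation}
In all the other cases of the theorem, $Q$ is even.

By Proposition \ref{criterion}, (\ref{clt}) follows from (\ref{crit}), which we check in Steps 1 and 2.

\medskip

{\it Step 1: The case $C\in L^Q(\R^d)$}. Let $1\le r<Q$ and $M>0$. Lemma \ref{norms}(ii) and H\"older's inequality give
\[
\kappa_r(t)\le\Vol(\Ball(0,M))+\Vol(\Ball(0,2Lt))^{1-\frac rQ}\Big(\int_{\{|z|>M\}}|C(z)|^Qdz\Big)^{\frac rQ}.
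\]
Letting $t\to\infty$ and then $M\to\infty$, we get $\kappa_r(t)=o(t^{d(1-r/Q)})$. So $\kappa_r(t)\kappa_{Q-r}(t)=o(t^d)$, and (\ref{crit}) follows from (\ref{lower}).

\medskip

{\it Step 2: The case $C\notin L^Q(\R^d)$}. By (\ref{five}), $Q$ is even. Thus $w_{Q,t}\to\infty$, and (\ref{lower}) with $p=Q$ shows that $t^d=o(\sigma_t^2)$. It is therefore enough to prove that
\[
\kappa_r(t)\le c\,t^{d(1-r/Q)},\qquad 1\le r<Q.
\]
If $Q\ge4$, Lemma \ref{norms}(ii) and Lemma \ref{sphere}(i) with $\beta=d/Q$ give
\[
\kappa_r(t)\le c\int_{\{|z|\le2Lt\}}|z|^{-dr/Q}dz=c\,t^{d(1-r/Q)}.
\]
If $Q=2$, Lemma \ref{norms}(iii) and Lemma \ref{sphere}(ii) with $\beta=d/2$ give
\[
\kappa_1(t)\le c\,t^d\,t^{-d/2}=c\,t^{d/2}.
\]
This completes the proof of (\ref{clt}).

\medskip

{\it Step 3: The variance}. The lower bounds in (\ref{rates}) are contained in (\ref{lower}). For the upper bounds, (\ref{sigma}) and $|C|\le1$ give
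\[
\sigma_t^2\le a_1^2V_1(t)+\E[\varphi(N)^2]\int_{(tD)^2}|C(x-y)|^Qdxdy .
\]
If $Q$ is even, the last integral is $O(t^dw_{Q,t})$ by Lemma \ref{var}. If $R=1$ and $Q\ge5$, it is $O(t^d)$ by (\ref{five}).

The term $a_1^2V_1(t)$ vanishes unless $R=1$. In that case the assumption on $D$ and the boundedness of $\F[\mathbf 1_D]$ give $|\F[\mathbf 1_D](x)|^2\le c|x|^{-d}$ for all $x\ne0$. Hence, by (\ref{bochner}) and (\ref{spec}),
\[
V_1(t)=t^{2d}\int|\F[\mathbf 1_D](t\lambda)|^2G(d\lambda)\le c\,t^d\int s^{-d}\mu(ds)\le c\,t^d .
\]
Since $w_{Q,t}\ge w_{Q,1}>0$ for even $Q$ and $t\ge1$, this proves (\ref{rates}).\qed

\section{An example of application}\label{example}

{\bf Berry's random wave model} in dimension $d\ge2$ is the field with $\mu=\delta_1$. Its covariance is $C(x)=c\,|x|^{1-d/2}J_{d/2-1}(|x|)$, with $J_\nu$ the Bessel function of the first kind. The usual asymptotics of $J_\nu$ \cite[Chapter VIII]{Stein} give
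\[
w_{2,t}=c\int_0^tJ_{d/2-1}(u)^2\,u\,du\asymp t .
\]

\begin{corollary}\label{berry}
Let $B$ be Berry's random wave model, and let $D$ be any compact set of positive volume.
\begin{enumerate}
\item[(i)] If $a_2\ne0$, then $\sigma_t^2\asymp t^{d+1}$ and (\ref{clt}) holds.
\item[(ii)] If $d\ge3$, then (\ref{clt}) holds for every $\varphi$ that is not odd.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{sphere}(ii) with $\beta=d-1$ and Lemma \ref{norms} give $\kappa_r(t)\le\kappa_1(t)\le ct$ for all $r\ge1$. The products in (\ref{crit}) are therefore $O(t^2)$. By (\ref{lower}), $\sigma_t^2\ge c\,t^{d+1}$ in case (i) and $\sigma_t^2\ge c\,t^3$ in case (ii), so Proposition \ref{criterion} applies in both cases. Finally, taking $h$ constant in the definition of $\kappa_q(t)$ gives $V_q(t)\le\kappa_q(t)\Vol(tD)\le c\,t^{d+1}$, uniformly in $q$. With (\ref{sigma}), this is the upper bound in (i).
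\end{proof}

Part (i) covers the excursion volume $\Vol\{x\in tD:B_x\ge u\}$ at any level $u\ne0$, with no condition on the boundary of $D$. Part (ii) allows $Q=3$, which Theorem \ref{main} excludes. For the third chaos on balls in dimensions two and three, see \cite{Grotto}, where the exact asymptotics of the contractions are computed and odd functions are also treated.

\end{document}
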